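# Tunable spin exchange in microwave-shielded mixtures of polar molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a pseudo-spin-1/2 formed by the uppermost microwave-dressed states of two adjacent groups of rotational levels, $j=0$–$2$ and $j=3$–$5$. The transition between the groups both shields unlike molecules and exchanges their spins. This supplies the transverse exchange $J_\perp$ that shielded vibrational mixtures lack, and removes a constraint on their remaining couplings. Within the rotating-wave approximation, we prove that at sufficiently strong dressing all four couplings of the $t$-$J$-$V$-$W$ model can be chosen independently and with either sign. At the same time field-linked bound states are absent, and two-body loss falls faster than any power of the reduced Rabi frequency. For NaCs, an explicit four-field configuration remains free of bound states up to an exchange length of about $5800\,a_0$. The results are analytic and do not include numerical loss rate coefficients.

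---

The competition between particle motion and spin exchange, as described by the $t$-$J$ model, is a principal target of quantum simulation. Polar molecules suit this purpose because dipolar exchange does not rely on tunneling. Gorshkov and co-authors showed that dressed rotational states give independent control over transverse exchange ($J_\perp$), Ising exchange ($J_z$), density-density ($V$) and spin-density ($W$) interactions [1]. Dynamics of this $t$-$J$-$V$-$W$ model has since been observed [2]. These encodings, however, leave the molecules exposed to destructive collisions.

Microwave shielding suppresses such collisions [3]. A second microwave field compensates the dipolar attraction [4], which removes the field-linked bound states responsible for three-body recombination [5] and has enabled Bose-Einstein condensation [6]. Compensation is also possible with a static field [7,8], and bound states can be avoided by shielding on the $j=1\to2$ transition [9].

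Several proposals add a spin to shielded molecules. Hyperfine encoding gives nearly spin-independent interactions [10]. Jóźwiak and co-authors encoded the spin in two vibrational states, and their coupled-channel calculations show strong, tunable $J_z$, $V$ and $W$ with low loss and no bound states [11]. Mukherjee and Tomza proposed a related vibrational mixture [12]. In both cases $J_\perp$ is negligible, because vibrational transition dipoles are small. Wang and Bohn retain rotational exchange, but suppress loss by confining the molecules to two dimensions, where polarized dipoles repel [13]. To our knowledge, no scheme combines shielding in three dimensions with tunable dipolar spin exchange.

Here, we give such a scheme and show that it controls all four couplings. It uses only microwave fields and the vibrational ground state. We borrow the construction of dressed states with prescribed amplitudes from Refs. [1,14], and the repulsion of the uppermost dressed state and the idea of compensation from Refs. [3,4,7]. The new step is to shield two groups of levels separately and let them interact through the transition between them.

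We write the long-range interaction as

$$
V_{\rm dd}=\frac{\hbar^2}{M}\frac{f(\theta)}{R^3}\Big[J_\perp(\hat S_1^x\hat S_2^x+\hat S_1^y\hat S_2^y)+J_z\hat S_1^z\hat S_2^z+V+W(\hat S_1^z+\hat S_2^z)\Big],\tag{1}
$$

where $f=1-3\cos^2\theta$ and $M$ is the molecular mass. The couplings are lengths, and would double with the prefactor $\hbar^2/2M$ of Ref. [11]. Equation (1) is diagonal in four pair channels $c$, namely $|{\uparrow\uparrow}\rangle$, $|{\downarrow\downarrow}\rangle$ and $|\pm\rangle=(|{\uparrow\downarrow}\rangle\pm|{\downarrow\uparrow}\rangle)/\sqrt2$. Their dipolar lengths $a_c$ are

$$
a_{\uparrow\uparrow,\downarrow\downarrow}=V+\tfrac14J_z\pm W,\qquad a_\pm=a_{\uparrow\downarrow}\pm\tfrac12J_\perp,\tag{2}
$$

with $a_{\uparrow\downarrow}=V-J_z/4$.

The vibrational scheme has a second restriction besides $J_\perp=0$. With pure $\pi$ and $\sigma^+$ fields, each state $v$ carries one real induced dipole at each frequency, so that $a_{vv'}=u_vu_{v'}-w_vw_{v'}$. The determinant of this matrix is $J_zV-W^2=-(u_0w_1-u_1w_0)^2$. Hence $J_zV\le W^2$. Our scheme removes both restrictions.

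We consider rigid rotors with dipole moment $d$, with nuclear spins as spectators, in the rotating-wave approximation. We call the transition $j=r-1\to r$ "rung $r$". Let $\hat d_{rq}$ be the part of the spherical dipole component $q$, in units of $d$, that excites this rung. The pair Hamiltonian is

$$
\hat H=-\frac{\hbar^2}{M}\nabla^2+\hat h\otimes1+1\otimes\hat h+\frac{d^2}{4\pi\epsilon_0R^3}\hat X,\qquad
\hat X=\sum_{r,q,q'}T_{qq'}\,\hat d_{rq}\otimes\hat d_{rq'}^\dagger+{\rm H.c.},\tag{3}
$$

where $T_{qq'}=\mathbf e_q^*\cdot T\mathbf e_{q'}$ and $T=1-3\hat{\mathbf R}\hat{\mathbf R}$. Because $\hat X$ conserves the number of molecules in each level $j$, every rung can be given its own rotating frame.

We drive rungs 1 and 4 with $\sigma^+$ fields and rungs 2 and 5 with $\pi$ fields. The pseudo-spin states are

$$
\begin{aligned}
|{\uparrow}\rangle&=c_0|0,0\rangle+c_1|1,1\rangle+c_2|2,1\rangle,\\
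|{\downarrow}\rangle&=c_3|3,3\rangle+c_4|4,4\rangle+c_5|5,4\rangle,
\end{aligned}\tag{4}
$$

with $c_j>0$. Let $g_r=\hbar\Omega_r/2$ be the couplings along these two chains, and $-D_j$ the rotating-frame energy of level $j$. For $j=1$ and $4$ we choose

$$
D_{j-1}=\frac{g_jc_j}{c_{j-1}},\qquad D_j=\frac{g_jc_{j-1}+g_{j+1}c_{j+1}}{c_j},\qquad D_{j+1}=\frac{g_{j+1}c_j}{c_{j+1}},\tag{5}
$$

which fixes the detunings $\hbar\Delta_r=D_r-D_{r-1}$. Both states (4) are then zero-energy eigenstates of the resulting Hamiltonian $\hat h_0$. We further impose

$$
\frac{g_2c_2}{g_1c_0}<3,\qquad \frac{g_5c_5}{g_4c_3}<\frac9{28},\qquad \frac{c_2^2}{c_0^2}=\frac56,\qquad \frac{c_5^2}{c_3^2}=\frac{22}9,\tag{6}
$$

and call this the reference configuration.

The inequalities place each pseudo-spin state above all other dressed states of its group. The equalities compensate the dipolar interaction between like molecules. Unlike molecules interact only through rung 3, and their first-order interaction vanishes because $|2,1\rangle$ and $|3,3\rangle$ differ by two units of $m$. In second order, each pair channel couples only to lower states. It therefore acquires a potential $C_{6,c}(\hat{\mathbf R})/R^6$, of the type derived for a single component in Ref. [15], that is strictly repulsive in every direction (see Appendix A). We characterize it by the length $b_c=(M\min_{\hat{\mathbf R}}C_{6,c}/\hbar^2)^{1/4}$.

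Two weak fields now switch on the interactions between unlike molecules:

$$
\hat h=\hat h_0-\delta\,\hat\Pi_{j\ge3}+\big(s_1e^{-i\omega t}\hat d_{4q}+s_2\hat d_{3,+1}+{\rm H.c.}\big),\tag{7}
$$

where $\hat\Pi_{j\ge3}$ projects on the upper group. The first field is offset by $\omega$ from the main field on rung 4. It gives $J_\perp<0$ for $\pi$ polarization ($q=0$) and $J_\perp>0$ for $\sigma^-$ polarization ($q=-1$). The second field produces $a_{\uparrow\downarrow}$, with a sign selected by its detuning $\delta$. Small changes of $c_2/c_0$ and $c_5/c_3$ set $a_{\uparrow\uparrow}$ and $a_{\downarrow\downarrow}$.

To state the main result, we fix the amplitudes $c_j$ and the ratios of the $g_r$ in a reference configuration, and denote the overall scale by $\Omega=\Omega_1$. As in ordinary microwave shielding [16], the problem then depends on one dimensionless parameter,

$$
\Lambda=\frac{R_3}{R_\Omega},\qquad R_3=\frac{Md^2}{4\pi\epsilon_0\hbar^2},\qquad R_\Omega^3=\frac{d^2}{4\pi\epsilon_0\hbar\Omega}.
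$$

Its cube is the reduced Rabi frequency, and $b_c\propto\Lambda^{1/4}R_\Omega$.

*Let $0<\varepsilon<1$. For all sufficiently large $\Lambda$, and any $(J_\perp,J_z,V,W)$ such that*

$$
|a_c|\le(1-\varepsilon)\,2\sqrt3\,b_c\quad\text{in all four channels},\tag{8}
$$

*the fields in Eq. (7) can be chosen with the following properties.*

*(i) The resonant first-order interaction is Eq. (1) with exactly these couplings.*

*(ii) None of the four adiabatic potentials supports a bound state outside a hard wall at $R_0$.*

*(iii) For every $n$, a pair in any of the four dressed channels with energy below $E_0$ is lost within time $t$ with probability at most $A_n\Lambda^{-n}(1+\Omega t)$.*

The positive constants $R_0/R_\Omega$, $E_0/\hbar\Omega$ and $A_n$ are independent of $\Lambda$ and of the chosen couplings. In particular $R_0/b_c\to0$, so the wall in (ii) lies deep inside the barrier. Statement (iii) uses no wall. It counts absorption at short range and every inelastic transition of Eq. (3), including spin changes and photon exchange, and it is averaged over the phase of the beat at $\omega$. All three statements hold for bosons and fermions. They are proved in Appendices B, C and D, respectively, and Appendix D defines the dressed channels precisely.

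The window (8) contains all ratios and signs of the four couplings. Its width cannot be improved by more than a constant factor, since a trial function of size $b_c$ placed in the attractive directions has negative energy once $|a_c|/b_c$ is large. The corresponding interaction energy, $\hbar^2/Mb_c^2\propto\Lambda^{-3/2}\hbar\Omega$, is only algebraically small. The ratio of loss rate to interaction energy therefore also vanishes faster than any power.

To gauge the length scales, we consider NaCs, with $d=4.6$ D and $R_3=9.31\times10^5\,a_0$. We take

$$
\begin{gathered}
(c_0^2,c_1^2,c_2^2)=\tfrac1{16}(6,5,5),\qquad(c_3^2,c_4^2,c_5^2)=\tfrac1{40}(9,9,22),\\
(\Omega_1,\Omega_2,\Omega_4,\Omega_5)=2\pi\times(20,20,50,4)\ {\rm MHz}.
\end{gathered}\tag{9}
$$

The detunings are $2\pi\times(11.8,-11.0,3.1,-26.8)$ MHz, the carrier frequencies lie between 3.5 and 17.4 GHz, and $\Lambda\approx910$. The bounds of Appendix A give $2\sqrt3\,b_c>6900$, $4100$ and $5000\,a_0$ for $\uparrow\uparrow$, $\downarrow\downarrow$ and $\pm$, respectively.

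For pure transverse exchange, the absence of bound states can be established at these finite parameters without taking a limit. We omit the two weak fields and instead tilt the polarization axis of the two lower fields by an angle $\beta$. This gives $|{\uparrow}\rangle$ a $|2,2\rangle$ component, and

$$
J_\perp=-\tfrac3{28}R_3\,c_2^2c_3^2\sin^2\!\beta\,(1+\cos\beta)^2,\qquad J_z=V=W=0.\tag{10}
$$

The pair Hamiltonian is then time independent and conserves $\hat S_1^z+\hat S_2^z$. The photon-exchange collisions that dominate loss in double microwave shielding [4] are absent. Appendix E shows that no adiabatic potential supports a bound state for $0\le\beta\le29^\circ$. In this range $|J_\perp|$ grows to about $5800\,a_0$, which exceeds the interparticle spacing of about $4000\,a_0$ at a density of $10^{14}\,{\rm cm}^{-3}$.

Our statement about loss is asymptotic. We have not evaluated the constants $A_n$, and we do not claim that the NaCs example reaches the rate coefficients below $10^{-13}\,{\rm cm^3/s}$ calculated in Ref. [11]. That comparison requires coupled-channel calculations. These should include the counter-rotating terms, which allow rotational relaxation. They should also include hyperfine and tensor light shifts, because the smallest dressed-state gap for Eq. (9) is only about $h\times0.45$ MHz. The scheme needs four to six microwave fields, compared with two in Ref. [11].

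In conclusion, resonant spin exchange is compatible with microwave shielding, and all four couplings of the $t$-$J$-$V$-$W$ model can be tuned independently without creating field-linked bound states. In a lattice without double occupancy, this includes the $t$-$J_\perp$ model of Ref. [1] and XXZ exchange of any anisotropy. It also includes the dipolar version of the standard $t$-$J$ interaction, $J_\perp=J_z=-4V$ with $W=0$, for which only singlet pairs interact at long range.

## End Matter

*Appendix A: Dressed states and shielding potentials* — The matrix elements $\mu_q=\langle j+1,m+q|\hat d_{j+1,q}|j,m\rangle$ are positive, with

$$
\mu_0^2=\frac{(j+1)^2-m^2}{(2j+1)(2j+3)},\qquad\mu_{\pm1}^2=\frac{(j\pm m+1)(j\pm m+2)}{2(2j+1)(2j+3)}.\tag{A1}
$$

The operator $\hat D=-\hat h_0$ splits into uncoupled states with $D_{j+1}>0$ and chains of at most three states. We label the chains by the projection $m$ of their middle level, $j=1$ or $4$. The outer states of a chain have positive diagonal elements. Eliminating them leaves the Schur complement

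$$
\frac{j-m}{c_j}\left[g_jc_{j-1}\frac{3j+m-1}{2j(2j-1)}-g_{j+1}c_{j+1}\frac{j+m}{2j+1}\right].
$$

This vanishes for $m=j$. For $m<j$ the most restrictive case is $m=j-1$, where positivity requires $g_{j+1}c_{j+1}/g_jc_{j-1}<(2j+1)/[j(2j-1)]$. These are the inequalities (6). Hence $\hat D\ge0$, and its kernel is spanned by the states (4).

The first-order interactions between like molecules are

$$
a_{\uparrow\uparrow}=R_3c_1^2\left(\tfrac25c_2^2-\tfrac13c_0^2\right),\qquad a_{\downarrow\downarrow}=R_3c_4^2\left(\tfrac2{11}c_5^2-\tfrac49c_3^2\right).\tag{A2}
$$

Both vanish in the reference configuration.

The operator $\hat X$ conserves the internal exchange symmetry and the number $k$ of molecules in the upper group. Within its own sector, $|c\rangle$ is the only zero mode of $\mathcal D=\hat D\otimes1+1\otimes\hat D$. The vector $\phi=\hat X|c\rangle$ is orthogonal to it, and we write $N_c=\|\phi\|^2$.

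Every component of $\phi$ has odd $j_1+j_2$, whereas the microwave couplings change this parity. Only the diagonal part of $\mathcal D$ therefore contributes to $\langle\phi|\mathcal D|\phi\rangle$. This gives $\langle\phi|\mathcal D|\phi\rangle\le G_cN_c$, where $G_c$ is the largest $D_{r-1}+D_r$ among the rungs acting on $|c\rangle$. By the Cauchy-Schwarz inequality,

$$
C_{6,c}=\Big(\frac{d^2}{4\pi\epsilon_0}\Big)^2\langle\phi|\mathcal D^{-1}|\phi\rangle\ge\Big(\frac{d^2}{4\pi\epsilon_0}\Big)^2\frac{N_c}{G_c}.\tag{A3}
$$

Different rungs give orthogonal contributions to $\phi$. For each channel we keep the rung on which the de-excited molecule starts in $|r,r\rangle$, so that only $q'=+1$ contributes. With $y=\sin^2\theta$, the weights $|T_{q,+1}|^2$ are $(3y-2)^2/4$, $9y(1-y)/2$ and $9y^2/4$ for $q=1,0,-1$. Equation (A1) then gives:

| Channel | Rung | Contribution to $N_c$ | Minimum over $\theta$ |
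|---|---|---|---|
| $\uparrow\uparrow$ | 1 | $\frac29c_0^2c_1^2\left(1+\frac32y\right)$ | $\frac29c_0^2c_1^2$ |
| $\downarrow\downarrow$ | 4 | $\frac89c_3^2c_4^2\left(\frac49-\frac56y+\frac{15}{28}y^2\right)$ | $\frac{26}{243}c_3^2c_4^2$ |
| $\pm$ | 3 | $\frac3{490}c_2^2c_3^2\left(20+12y-\frac{27}2y^2\right)$ | $\frac{111}{980}c_2^2c_3^2$ |

Thus $b_c>0$ in every channel. For Eq. (9), $G_c/h=31.0$, $53.1$ and $35.0$ MHz, which gives $b_c>2000$, $1190$ and $1460\,a_0$.

*Appendix B: Independent control of the four couplings* — Let $K=\hat h\otimes1+1\otimes\hat h-i\hbar\partial_t$ act on time-periodic pair states of given exchange symmetry. At $s_1=s_2=0$, its eigenvalues are $-e-k\delta+l\hbar\omega$, where $e$ is an eigenvalue of $\mathcal D$ and $l$ is an integer.

By Appendix A, the level of channel $c$ can coincide with another level only if $(k,l)$ differs. Such coincidences occur on a locally finite set of lines in the half-plane $(\delta,\omega>0)$, which we avoid. All four levels are then simple and isolated. They and their eigenvectors depend analytically on $s_1$, $s_2$ and the $c_j$ [17].

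A rotation about $z$ changes only the phases of the fields. One phase per rung can be removed by $j$-dependent phase factors, which commute with $\hat X$. The remaining relative phase on rung 4 is removed by shifting the origin of time. The time-averaged first-order interaction in each channel is therefore axially symmetric. Since it is a second-rank harmonic, it is exactly proportional to $f(\theta)$. Evaluating it at $\theta=0$ gives

$$
\begin{aligned}
a_{\alpha\alpha'}&=2R_3\sum_{r,q}\nu_q\,{\rm Re}\,\overline{\langle\alpha|\hat d_{rq}|\alpha\rangle\langle\alpha'|\hat d_{rq}|\alpha'\rangle^*},\\
J_\perp&=2R_3\sum_{r,q}\nu_q\,\overline{|\langle{\downarrow}|\hat d_{rq}|{\uparrow}\rangle|^2+|\langle{\uparrow}|\hat d_{rq}|{\downarrow}\rangle|^2}.
\end{aligned}\tag{B1}
$$

Here $\nu_0=1$ and $\nu_{\pm1}=-1/2$, the bar is a time average, and $\alpha,\alpha'\in\{\uparrow,\downarrow\}$ label the perturbed Floquet modes. A time shift by half a period reverses $s_1$, and a sign change of all states with $j\ge3$ reverses $s_2$. The couplings are therefore analytic in $s_1^2$ and $s_2^2$.

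Consider the first weak field. For $q=0$ or $-1$ we have $\hat d_{4q}^\dagger|{\downarrow}\rangle=0$, so the first-order correction to $|{\downarrow}\rangle$ is $s_1e^{-i\omega t}(\hat D+\hbar\omega)^{-1}\hat d_{4q}|{\downarrow}\rangle$. It lies in the chain $|3,2+q\rangle$, $|4,3+q\rangle$, $|5,3+q\rangle$. There $\hat D+\hbar\omega$ is a positive definite tridiagonal matrix with nonzero off-diagonal elements. Cramer's rule shows that

$$
y_q=\langle3,2+q|(\hat D+\hbar\omega)^{-1}\hat d_{4q}|{\downarrow}\rangle\ne0.
$$

This component is dipole-coupled to $|2,1\rangle$. In the reference configuration, Eq. (B1) gives

$$
\frac{\partial J_\perp}{\partial s_1^2}=-\tfrac27R_3c_2^2y_0^2\quad(q=0),\qquad\frac{\partial J_\perp}{\partial s_1^2}=+\tfrac{16}{35}R_3c_2^2y_{-1}^2\quad(q=-1).\tag{B2}
$$

The second weak field adds $s_2c_2\sqrt{2/7}\,(\hat D+\delta)^{-1}|3,2\rangle$ to $|{\uparrow}\rangle$. Since $|2,2\rangle$ is uncoupled in $\hat h_0$, it adds $s_2c_3\sqrt{3/7}\,|2,2\rangle/(D_2-\delta)$ to $|{\downarrow}\rangle$. For $\delta>0$,

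$$
\frac{\partial a_{\uparrow\downarrow}}{\partial s_2^2}=-\frac6{49}R_3c_2^2c_3^2\,\frac{\langle3,2|(\hat D+\delta)^{-1}|3,2\rangle}{D_2-\delta}+\rho(\delta).\tag{B3}
$$

The first term comes from rung 3, and its numerator is positive. The term $\rho$ comes from rungs 4 and 5 and is continuous at $\delta=D_2$. Rungs 1 and 2 do not contribute at this order. We can thus fix two nonresonant values of $\delta$, one on each side of $D_2$, at which Eq. (B3) has opposite signs.

At $s_2=0$ the two spin states have no induced dipole on a common rung. Hence $a_{\uparrow\downarrow}$ equals $s_2^2$ times an analytic function that is nonzero near the reference configuration. We choose $\delta$ so that this function has the sign of the desired $a_{\uparrow\downarrow}$.

At fixed $c_1$ and $c_4$, the Jacobian of $(a_{\uparrow\uparrow},a_{\downarrow\downarrow},a_{\uparrow\downarrow})$ with respect to $(c_2/c_0,c_5/c_3,s_2^2)$ is triangular and nonsingular, by Eqs. (A2) and (B3). The implicit function theorem then yields any sufficiently small values of these three lengths, for every small $s_1^2$. The solution has $s_2^2\ge0$ by our choice of $\delta$.

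Along these solutions, $J_\perp$ starts at $s_1=0$ from a small value common to both polarizations $q$. By Eq. (B2) and continuity, it decreases with $s_1^2$ for one polarization and increases for the other, with slopes bounded away from zero. Any small $J_\perp$ is therefore reached as well.

The accessible couplings, in units of $R_3$, thus fill a neighborhood of zero that is independent of $\Lambda$. Since $b_c/R_3\propto\Lambda^{-3/4}$, this neighborhood contains the window (8) at large $\Lambda$, with $s_{1,2}/\hbar\Omega=O(\Lambda^{-3/8})$. This proves (i).

*Appendix C: Absence of field-linked bound states* — We first show that $-\nabla^2+U\ge0$ whenever, for some $R_s\ge0$,

$$
U\ge\frac{af(\theta)}{R^3}+\frac{b^4}{R^3(R^3+R_s^3)}\quad\text{and}\quad a^4\le144\,(b^4-2|a|R_s^3).\tag{C1}
$$

We follow the usual proof of Hardy's inequality. For a real vector field $\mathbf F$, expanding $\int|\nabla\psi+\mathbf F\psi|^2\ge0$ gives $-\nabla^2\ge\nabla\cdot\mathbf F-|\mathbf F|^2$. Set $\gamma=R^3/(R^3+R_s^3)$ and $B=(b^4-2|a|R_s^3)^{1/2}$, and choose

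$$
F_R=\frac1R-\frac{B\gamma}{R^3},\qquad F_\theta=\frac{\gamma a\sin\theta\cos\theta}{R^2}.
$$

Then

$$
\nabla\cdot\mathbf F-|\mathbf F|^2=\frac{\gamma^2(3B-a^2\sin^2\theta\cos^2\theta)}{R^4}-\frac{\gamma^2B^2}{R^6}-\frac{\gamma af}{R^3}.
$$

We add $U$ and use $1-\gamma=\gamma R_s^3/R^3$ and $|f|\le2$. The sum is at least $\gamma^2(3B-a^2/4)/R^4+\gamma(1-\gamma)B^2/R^6$, which is nonnegative under Eq. (C1).

The adiabatic potential $\lambda_c(\mathbf R)$ is the eigenvalue of $K+d^2\hat X/4\pi\epsilon_0R^3$ that connects to channel $c$, measured from its threshold. Beyond a fixed multiple of $R_\Omega$ it remains isolated and has a convergent expansion in $R^{-3}$, uniformly near the reference configuration.

Because $\hat X$ conserves $k$ and $l$, the second-order coefficient tends to that of Appendix A as the fields approach this configuration. We can therefore fix $R_0/R_\Omega$ such that, for large $\Lambda$,

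$$
\frac M{\hbar^2}\lambda_c\ge\frac{a_cf}{R^3}+\frac{(1-\varepsilon)^4b_c^4}{R^6}\qquad(R\ge R_0).\tag{C2}
$$

Applying Eq. (C1) with $R_s=0$ to functions supported in $R>R_0$ proves (ii).

*Appendix D: Two-body loss* — We use the space-adiabatic method [18] and standard semiclassical symbol calculus [19]. In units of $R_\Omega$ and $\hbar\Omega$, the Floquet Hamiltonian is

$$
\mathcal H=p^2+K+\hat X/R^3,\qquad\mathbf p=-i\eta\nabla,\qquad\eta=\Lambda^{-1/2},
$$

with the threshold of channel $c$ at zero. The norm in Floquet space includes the average over the beat phase. At $R<R_0$ we allow any dynamics that does not increase the norm, including complete absorption. All estimates are uniform near the reference configuration.

We first remove the short-range region. Multiply $\hat X/R^3$ by a smooth cutoff that rises from 0 at $R_0$ to 1 at $2R_0$. Add a smooth nonnegative scalar potential that equals 1 for $R\le2R_0$ and vanishes for $R\ge3R_0$. The modified internal Hamiltonian has a smooth, uniformly isolated eigenvalue $\tilde\lambda(\mathbf R)$. By Eq. (C2) and $a_c/R_3\to0$, there is a fixed $E_0>0$ such that

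$$
\tilde\lambda\ge2E_0\ \text{ for }R\le4R_0,\qquad\tilde\lambda\ge-E_0\ \text{ everywhere}.\tag{D1}
$$

We next decouple this eigenvalue. Let $P$ project on the asymptotic channel state, and let $Q=1-P$. Let $\mathcal U_0(\mathbf R)$ rotate that state into the adiabatic state, within the plane the two span. In this basis the modified Hamiltonian is $p^2+\tilde\lambda P+K_Q(\mathbf R)+\eta\mathcal B$. Here $K_Q$ acts in the range of $Q$, and $\mathcal B$ is of first order in $\mathbf p$ with smooth bounded coefficients. The resolvent $(K_Q-\tilde\lambda)^{-1}$ is bounded together with all its derivatives.

Set $p_0^2=5E_0/2$, and let $\chi(\mathbf p)$ be a smooth cutoff of compact support, equal to 1 for $|\mathbf p|\le2p_0$. Suppose that the symbol of the $QP$ block vanishes in this region through order $\eta^{m-1}$, and let $o_m$ be its coefficient at order $\eta^m$. Let $S_m$ have the symbol $\chi(K_Q-\tilde\lambda)^{-1}o_m$, and transform with the unitary $\exp[-\eta^m(S_m-S_m^\dagger)]$.

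The commutator with $\tilde\lambda P+K_Q$ cancels $\eta^m\chi o_m$. All other new terms carry a further power of $\eta$, including the commutator with the scalar $p^2$. These commutators are bounded, because $\chi$ has compact support and $K_QS_m$ is bounded. Iterating for $m=1,\dots,2n$ gives a total unitary $\mathcal U=\mathcal U_0+O(\eta)$. After this transformation the $QP$ block is $O(\eta^{2n})$ for $|\mathbf p|\le2p_0$.

To the same accuracy, the $PP$ block is a self-adjoint scalar operator $H_P$ with principal symbol $p^2+\tilde\lambda$. The dressed channel in (iii) consists of the states $\mathcal U\varphi$ with $\varphi$ in the spectral subspace $H_P\le E_0$. The dressing disappears as $R\to\infty$.

For a smooth function $\Phi$ of compact support, $\Phi(H_P)$ is a pseudodifferential operator whose symbol vanishes to all orders in $\eta$ wherever $p^2+\tilde\lambda\notin{\rm supp}\,\Phi$ [19]. Choose $\Phi=1$ on the spectrum below $E_0$, with support below $3E_0/2$. Then $\varphi(t)=e^{-iH_Pt}\varphi$ equals $\Phi(H_P)\varphi(t)$. By Eq. (D1), it is confined to $R>4R_0$ and $|\mathbf p|\le p_0$, to all orders and uniformly in time.

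Finally, let $\xi(R)$ rise smoothly from 0 at $3R_0$ to 1 at $3.5R_0$, and set $\Psi(t)=\xi\,\mathcal U\varphi(t)$. The operator $\mathcal U$ preserves the confinement to the order considered, so both $(1-\xi)\,\mathcal U\varphi(t)$ and $[p^2,\xi]\,\mathcal U\varphi(t)$ are $O(\eta^{2n})$. On the support of $\xi$ the modified and original Hamiltonians agree. Hence $\|i\,d\Psi/dt-\mathcal H\Psi\|=O(\eta^{2n})$.

The true evolution does not increase the norm. Duhamel's formula therefore bounds the distance between the true state and $\mathcal U\varphi(t)$ by $O(\eta^{2n})(1+t)$. The loss probability is at most twice this distance, which proves (iii).

*Appendix E: Finite-field bound for NaCs* — Tilting the lower fields rotates $|{\uparrow}\rangle$ and leaves the spectrum of $\hat D$ unchanged. Like molecules remain compensated in every direction. Their uppermost adiabatic potentials are thus nonnegative by the variational principle.

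Within $j=2$, the state $|3,3\rangle$ couples only to $|2,2\rangle$, with $\mu_{+1}^2=3/7$. The rotated state $|2,1\rangle$ contains $|2,2\rangle$ with probability $\sin^2\beta\,(1+\cos\beta)^2/4$. This gives Eq. (10), with an interaction exactly proportional to $f(\theta)$.

To bound $N_\pm$, let $\mathbf n$ be the tilted axis and $\mathbf w=T\mathbf e_{+1}$. The squared matrix elements for exciting $|2,1\rangle$ are $(20,16,6)/70$ for $q=1,0,-1$, so

$$
N_\pm=\tfrac3{490}c_2^2c_3^2\left[13|\mathbf w|^2+3|\mathbf n\cdot\mathbf w|^2+7\,\mathbf n\cdot(i\mathbf w\times\mathbf w^*)\right].
$$

Here $|\mathbf w|^2=1+3y/2$ and $i\mathbf w\times\mathbf w^*=3\cos\theta\,\hat{\mathbf R}-2\hat{\mathbf z}$. The bracket is therefore at least

$$
13+\tfrac{39}2y+7(1-3y)\cos\beta-\tfrac{21}2\sin\beta .
$$

This is linear in $y$, and exceeds 14 at both $y=0$ and $y=1$ for $\beta\le29^\circ$. Thus $N_\pm\ge3c_2^2c_3^2/35$.

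We also need the norm of $\hat X$ on rung 3. In Cartesian axes aligned with $\mathbf R$, the tensor $T$ has eigenvalues $T_i=(1,1,-2)$. The Cauchy-Schwarz inequality gives

$$
\|\hat X\|\le\Big\|\sum_i|T_i|\,\hat d_{3i}\hat d_{3i}^\dagger\Big\|=\tfrac37+\tfrac9{35}=\tfrac{24}{35}.
$$

Let $x=d^2/4\pi\epsilon_0R^3$, $\bar X=\langle\pm|\hat X|\pm\rangle=a_\pm f/R_3$ and $\sigma^2=N_\pm-\bar X^2$. We restrict $-\mathcal D+x\hat X$ to the orthonormal states $|\pm\rangle$ and $(\hat X-\bar X)|\pm\rangle/\sigma$. By the parity argument of Appendix A, this gives the matrix

$$
\begin{pmatrix}x\bar X&x\sigma\\x\sigma&-G_\pm N_\pm/\sigma^2+xv\end{pmatrix},\qquad|v|\le\tfrac{24}{35}.
$$

Its larger eigenvalue, $x\bar X+z$, is a lower bound on the uppermost adiabatic potential $\lambda_\pm$ at every $R$. Here $z$ is the positive root of $z(z+\Gamma)=x^2\sigma^2$, with $\Gamma=G_\pm N_\pm/\sigma^2+x(\bar X-v)$. This root increases with $\sigma$ and decreases with $\Gamma$. If $\sigma\ge\sigma_0$ and $\Gamma\le\Gamma_0$ with $\Gamma_0>0$, it follows that $z\ge x^2\sigma_0^2/(\Gamma_0+x\sigma_0)$.

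For Eq. (9) and $\beta\le29^\circ$ we have $|a_\pm|<2900\,a_0$ and $|\bar X|<6.3\times10^{-3}$. We may take $\sigma_0^2=5.98\times10^{-3}$, and $G_\pm N_\pm/\sigma^2<h\times35.3$ MHz. Therefore

$$
\lambda_\pm\ge x\bar X+\frac{5.98\times10^{-3}\,x^2}{h\times35.3\ {\rm MHz}+0.77\,x}.
$$

This implies the first inequality of Eq. (C1) for $U=M\lambda_\pm/\hbar^2$, with $b=1350\,a_0$ and $R_s=780\,a_0$. The second holds because $2\sqrt3\,(b^4-2|a_\pm|R_s^3)^{1/4}>3000\,a_0>|a_\pm|$. Neither potential supports a bound state.
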